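\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cQ}{\mathcal{Q}_0}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Ericksen-Leslie limit in dimension two]{A short proof of the Ericksen-Leslie limit of the Beris-Edwards system in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xin and Zhang proved that, in dimension two, weak solutions to the Beris-Edwards equations subconverge to a weak solution to the Ericksen-Leslie equations in the limit of small elastic constant. We give a short proof of their theorem. Its central small energy estimate is obtained from one integration by parts and two applications of the Sobolev embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$. We never need the $Q$-tensor to be pointwise close to a uniaxial state.
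\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid whose molecules have a locally preferred direction. The Ericksen-Leslie theory \cite{E61,L68} records this direction by a unit vector $d$. The Landau-de Gennes theory \cite{D74} uses a symmetric traceless matrix $Q$, whose coupling to the flow is described by the Beris-Edwards system \cite{BE94}. When the elastic constant is small, the bulk energy drives $Q$ towards the uniaxial tensors $s_+(d\otimes d-\frac13\I)$, and the second theory should reduce to the first.

For smooth solutions this reduction was justified by Wang-Zhang-Zhang \cite{WZZ15}, and Feng-Hong-Mei \cite{FHM} treated strong solutions with a more general elastic energy. The problem without flow was studied in \cite{WWZ17}. Since liquid crystal flows can become singular even in the plane \cite{LLWWZ}, a global result has to deal with weak solutions. For Ginzburg-Landau approximations of the simplified Ericksen-Leslie system in dimension two, such results are due to Kortum \cite{K20} and Du-Huang-Wang \cite{DHW}, following Lin-Wang \cite{LW16}; see \cite{DLS} for a recent extension to nematic electrolytes. For the Beris-Edwards system the result is due to Xin-Zhang \cite{XZ}, and theirs is the only proof we know of. The purpose of this paper is to give a simpler one.

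\subsection{Notations}
Fix $0<T<\infty$ and put $\Omega_T=(0,T)\times\R^2$. Vectors have three components, but nothing depends on $x_3$, so we set $\partial_3=0$. Repeated indices are summed. We write
\[
(\nabla v)_{ij}=\partial_jv_i,\quad (\nabla\cdot\sigma)_i=\partial_j\sigma_{ij},\quad A:B=A_{ij}B_{ij},\quad [A,B]=AB-BA,
\]
and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$, with the analogous meaning for $\nabla d\odot\nabla d$. The $3\times3$ identity is $\I$, the symmetric traceless $3\times 3$ matrices form the space $\cQ$, and $\Sp$ is the unit sphere of $\R^3$. The norm of $L^2(\R^2)$ is $\|\cdot\|$. Let $\mathcal D$ be the set of divergence free fields in $C_0^\infty(\R^2,\R^3)$, and let $\mathring H$ and $\mathring J$ be its closures in $L^2$ and $H^1$. Subsequences are not relabeled.

We use the Sobolev inequality in the following form \cite[Theorem 3.47]{AFP}: if $f\in W^{1,1}_{loc}(\R^2)$ and $\nabla f\in L^1(\R^2)$, then there is a constant $f_\infty$ such that
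\begin{equation}\label{sob}
\|f-f_\infty\|\le C\|\nabla f\|_{L^1(\R^2)}.
\end{equation}
Here $C$ is universal, and $f_\infty=0$ if $f$ has compact support.

\subsection{The Landau-de Gennes theory}
Throughout the paper the material constants satisfy
\begin{equation}\label{const}
L_1,\ \eta,\ \Gamma,\ b,\ c>0,\qquad b^2+27ac>0,\qquad \xi\in\R.
\end{equation}
The energy density is $\frac{L_1}2|\nabla Q|^2+\frac1\e\hat F_b(Q)$, where
\[
F_b(Q)=-\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4,\qquad \hat F_b=F_b-\min_{\cQ}F_b .
\]
It is classical \cite{M10} that under \eqref{const} the zero set of $\hat F_b$ is
\[
\cN=\Big\{s\Big(d\otimes d-\frac13\I\Big):d\in\Sp\Big\},\qquad s=s_+=\frac{b+\sqrt{b^2+24ac}}{4c}.
\]
Note that \eqref{const} implies $b^2+24ac>0$. The gradient of $\hat F_b$ on $\cQ$ is
\[
\cJ(Q)=-aQ-b\Big(Q^2-\frac13|Q|^2\I\Big)+c|Q|^2Q .
\]
Let $D^\e$ and $\Lambda^\e$ be the symmetric and antisymmetric parts of $\nabla v^\e$. The Beris-Edwards system for $v^\e:\Omega_T\to\R^3$ and $Q^\e:\Omega_T\to\cQ$ is
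\begin{equation}\label{BE}
\left\{\begin{aligned}
&\partial_tv^\e+v^\e\cdot\nabla v^\e+\nabla p^\e=\nabla\cdot(\sigma^\e-L_1\nabla Q^\e\odot\nabla Q^\e),\qquad\nabla\cdot v^\e=0,\\
&\partial_tQ^\e+v^\e\cdot\nabla Q^\e-[\Lambda^\e,Q^\e]=\frac1\Gamma H^\e+S_{Q^\e}(D^\e),
\end{aligned}\right.
\end{equation}
where
\begin{gather*}
H^\e=L_1\Delta Q^\e-\frac{\cJ(Q^\e)}\e,\qquad \sigma^\e=\eta D^\e-S_{Q^\e}(H^\e)+[Q^\e,H^\e],\\
S_Q(A)=\xi\Big\{A\Big(Q+\frac13\I\Big)+\Big(Q+\frac13\I\Big)A-2(Q:A)\Big(Q+\frac13\I\Big)\Big\}.
\end{gather*}
Fix $d^\infty\in\Sp$ and let $Q^\infty=s(d^\infty\otimes d^\infty-\frac13\I)$. The initial data satisfy $v_0^\e\in\mathring J$, $Q_0^\e-Q^\infty\in H^2(\R^2,\cQ)$ and, as $\e\to0$,
\begin{equation}\label{data}
v_0^\e\to v_0^*\ \text{ in }L^2,\qquad Q_0^\e-Q_0^*\to0\ \text{ in }H^1,\qquad\int_{\R^2}\frac{\hat F_b(Q_0^\e)}\e\to0 .
\end{equation}
Here $Q_0^*=s(d_0^*\otimes d_0^*-\frac13\I)$, with $d_0^*:\R^2\to\Sp$ and $d_0^*-d^\infty\in H^1$. The energy inequality for \eqref{BE} is
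\begin{multline}\label{BEen}
\int_{\R^2}\Big(\frac12|v^\e|^2+\frac{L_1}2|\nabla Q^\e|^2+\frac{\hat F_b(Q^\e)}\e\Big)(t)+\int_0^t\!\!\int_{\R^2}\Big(\eta|D^\e|^2+\frac1\Gamma|H^\e|^2\Big)\\
\le\int_{\R^2}\Big(\frac12|v_0^\e|^2+\frac{L_1}2|\nabla Q_0^\e|^2+\frac{\hat F_b(Q_0^\e)}\e\Big).
\end{multline}

\subsection{The Ericksen-Leslie theory}
For $v:\Omega_T\to\R^3$ and $d:\Omega_T\to\Sp$, let $D$ and $\Lambda$ be the symmetric and antisymmetric parts of $\nabla v$, and put
\[
P=d\otimes d,\qquad N=\partial_td+v\cdot\nabla d-\Lambda d .
\]
With Frank constants $k_1=k_2=k_3$ and $k_4=0$, the Ericksen-Leslie system is
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\partial_tv+v\cdot\nabla v+\nabla p=\nabla\cdot(\sigma^L-k_1\nabla d\odot\nabla d),\qquad\nabla\cdot v=0,\\
&\gamma_1N+\gamma_2\big(Dd-(D:P)d\big)=k_1(\Delta d+|\nabla d|^2d),
\end{aligned}\right.
\end{equation}
where the Leslie stress is
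\[
\sigma^L=\alpha_1(D:P)P+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4D+\alpha_5DP+\alpha_6PD .
\]
The coefficients which arise from \eqref{BE} are \cite{WZZ15,XZ}
\begin{equation}\label{coef}
\begin{gathered}
k_1=2L_1s^2,\qquad\gamma_1=2\Gamma s^2,\qquad\gamma_2=-\tfrac23\Gamma\xi s(2+s),\\
\alpha_1=-\tfrac23\Gamma\xi^2s^2(3-2s)(1+2s),\qquad\alpha_2=\tfrac12(\gamma_2-\gamma_1),\qquad\alpha_3=\tfrac12(\gamma_2+\gamma_1),\\
\alpha_4=\eta+\tfrac49\Gamma\xi^2(1-s)^2,\qquad\alpha_5=\tfrac13\Gamma\xi^2s(4-s)-\tfrac12\gamma_2,\qquad\alpha_6=\alpha_5+\gamma_2 .
\end{gathered}
\end{equation}
The energy inequality for \eqref{EL} with initial data $(v_0^*,d_0^*)$ is
\begin{equation}\label{ELen}
\frac12\|v(t)\|^2+\frac{k_1}2\|\nabla d(t)\|^2+\int_0^t\!\!\int_{\R^2}\mathcal R\le\frac12\|v_0^*\|^2+\frac{k_1}2\|\nabla d_0^*\|^2,
\end{equation}
with the dissipation
\[
\mathcal R=\alpha_4|D|^2+\Big(\alpha_1+\frac{\gamma_2^2}{\gamma_1}\Big)(D:P)^2+\Big(\alpha_5+\alpha_6-\frac{\gamma_2^2}{\gamma_1}\Big)|Dd|^2+\frac1{\gamma_1}|d\times k_1\Delta d|^2 .
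\]

\subsection{Main results}
We use the notions of weak solution of \cite{XZ}. In both definitions, $\psi$ ranges over the divergence free fields in $C_0^\infty([0,T)\times\R^2,\R^3)$.

\begin{definition}\label{defBE}
A weak solution to \eqref{BE} with data $(v_0^\e,Q_0^\e)$ is a pair with
\[
v^\e\in L^\infty(0,T;\mathring H)\cap L^2(0,T;\mathring J),\qquad Q^\e-Q^\infty\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),
\]
which satisfies \eqref{BEen} for a.e.\ $t$ and, for all $\psi$ and all $\varphi\in C_0^\infty([0,T)\times\R^2,\cQ)$,
\begin{gather}
\int_{\Omega_T}\Big\{-v^\e\cdot\partial_t\psi+\big(\sigma^\e-v^\e\otimes v^\e-L_1\nabla Q^\e\odot\nabla Q^\e\big):\nabla\psi\Big\}=\int_{\R^2}v_0^\e\cdot\psi(0),\label{BE1}\\
-\int_{\Omega_T}\Big\{Q^\e:(\partial_t\varphi+v^\e\cdot\nabla\varphi)+\Big([\Lambda^\e,Q^\e]+\frac{H^\e}\Gamma+S_{Q^\e}(D^\e)\Big):\varphi\Big\}=\int_{\R^2}Q_0^\e:\varphi(0).\label{BE2}
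\end{gather}
\end{definition}

\begin{definition}\label{defEL}
A weak solution to \eqref{EL} with data $(v_0^*,d_0^*)$ is a pair with
\[
v\in L^\infty(0,T;\mathring H)\cap L^2(0,T;\mathring J),\qquad d-d^\infty\in L^\infty(0,T;H^1),\qquad |d|=1,
\]
which satisfies \eqref{ELen} for $t\in(0,T)$ and, for all $\psi$ and all $\zeta\in C_0^\infty([0,T)\times\R^2,\R^3)$,
\begin{equation}\label{EL1}
\int_{\Omega_T}\Big\{-v\cdot\partial_t\psi+\big(\sigma^L-v\otimes v-k_1\nabla d\odot\nabla d\big):\nabla\psi\Big\}=\int_{\R^2}v_0^*\cdot\psi(0),
\end{equation}
\begin{multline}\label{EL2}
\int_{\Omega_T}\Big\{-\gamma_1d\cdot(\partial_t\zeta+v\cdot\nabla\zeta)-\gamma_1\Lambda d\cdot\zeta+\gamma_2\big(Dd-(D:P)d\big)\cdot\zeta\Big\}\\
+k_1\int_{\Omega_T}\big(\partial_kd\cdot\partial_k\zeta-|\nabla d|^2d\cdot\zeta\big)=\gamma_1\int_{\R^2}d_0^*\cdot\zeta(0).
\end{multline}
\end{definition}

\begin{theorem}\label{MT}
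Assume \eqref{const} and \eqref{data}, and let $(v^\e,Q^\e)$ be weak solutions to \eqref{BE} with data $(v_0^\e,Q_0^\e)$. Then, along a subsequence $\e\to0$,
\begin{gather*}
v^\e\rightharpoonup v^*\ \text{ in }L^2(0,T;\mathring J),\qquad v^\e\overset{\star}{\rightharpoonup}v^*\ \text{ in }L^\infty(0,T;\mathring H),\\
\nabla Q^\e\overset{\star}{\rightharpoonup}\nabla Q^*\ \text{ in }L^\infty(0,T;L^2),
\end{gather*}
where $Q^*=s(d^*\otimes d^*-\frac13\I)$, and $(v^*,d^*)$ is a weak solution to \eqref{EL} with data $(v_0^*,d_0^*)$ and coefficients \eqref{coef}.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{XZ}. There it is assumed in addition that $\xi$ is small, that $v^\e\in L^\infty_tH^1_x\cap L^2_tH^2_x$, and that $Q^\e-Q^\infty\in L^\infty_tH^2_x\cap L^2_tH^3_x$. We do not use these assumptions. As in \cite{XZ}, the solutions $(v^\e,Q^\e)$ are given, and their existence is not at issue.
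\end{remark}

Let us describe the proof and its relation to earlier work. The difficulty is to pass to the limit in $\nabla Q^\e\odot\nabla Q^\e$. We keep the general plan of \cite{K20,DHW,XZ}: at a time when $H^\e$ is bounded in $L^2$, a small energy estimate confines the loss of compactness to finitely many points, and these points do not contribute to the stress.

As in \cite{XZ}, the small energy estimate starts from the expansion of $|H^\e|^2$. In \cite{XZ} one first shows by rescaling and H\"older estimates that $Q^\e$ is uniformly close to $\cN$. One then selects a circle on which a boundary term is bounded, and finds the sign of the cross term by differentiating the eigenvalues and eigenvectors of $Q^\e$. We need none of these three steps, for the following reasons. Let $\rho=\min\{\dist(Q,\cN),\delta\}$.
\begin{itemize}
\item The Hessian of $\hat F_b$ is at least $-C\rho$ on the whole of $\cQ$, simply because it is nonnegative on $\cN$ and bounded below. Near $\cN$, bounds of this kind are familiar from Bochner inequalities \cite{CS89,CLR}.
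\item The inequality $\rho\le C|\cJ(Q)|$ would now close the estimate. It fails away from $\cN$, for instance at $Q=0$, and this is the reason for wanting uniform closeness. But $\rho$ is constant where the inequality fails, so $|\nabla\rho^2|\le C|\cJ(Q)||\nabla Q|$ holds without restriction. By \eqref{sob}, this restores the missing inequality in $L^2$, which is enough.
\end{itemize}
The second observation is the main new point.

The rest of the argument is shortened by known devices. The three Pohozaev computations of \cite{DHW,XZ} are replaced by the standard fact that a measure in the plane whose divergence is a measure has no atoms. We do not need to show that $\hat F_b(Q^\e)/\e\to0$. The director equation follows from $[Q,\cJ(Q)]=0$ by weak convergence alone. This is the wedge product argument of Shatah \cite{Sh88} and Chen \cite{C89}, used for $Q$-tensors by Laux-Liu \cite{LL}. Finally, the Leslie stress and the dissipation are read off from the three eigenvalues of $S_Q$.

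Apart from textbook analysis and the description of $\cN$ above, we quote only the Aubin-Lions-Simon lemma and the orientability of $H^1$ line fields on a disc. Both are stated where they are used. Section 2 collects facts about uniaxial tensors and $\hat F_b$. Section 3 treats the stress at a fixed time, and Section 4 contains the proof of Theorem \ref{MT}.

\section{Properties of uniaxial tensors and the bulk energy density}

\subsection{Properties of uniaxial tensors}
Let $d\in\Sp$, $P=d\otimes d$ and $Q=s(P-\frac13\I)$. We use the familiar orthogonal splitting (cf.\ \cite{WZZ15,WWZ17})
\[
\cQ=\R Q\ \oplus\ \{u\otimes d+d\otimes u:u\perp d\}\ \oplus\ \{A\in\cQ:Ad=0\},
\]
whose middle summand is the tangent space $T_Q\cN$. The three projections are
\begin{equation}\label{proj}
\pi_0A=\frac32(A:P)\Big(P-\frac13\I\Big),\qquad\pi_1A=AP+PA-2(A:P)P,\qquad\pi_2A=A-\pi_0A-\pi_1A .
\end{equation}

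\begin{lemma}\label{alg}
For $Q\in\cN$, the following identities hold between linear maps on $\cQ$:
\[
\cJ'(Q)=\frac s3\sqrt{b^2+24ac}\;\pi_0+bs\,\pi_2,\qquad S_Q=\mu_0\pi_0+\mu_1\pi_1+\mu_2\pi_2,
\]
where $\mu_0=\frac23\xi(1-s)(1+2s)$, $\mu_1=\frac13\xi(2+s)$ and $\mu_2=\frac23\xi(1-s)$.
\end{lemma}

\begin{proof}
Put $\mathcal LA=QA+AQ-\frac23(Q:A)\I$. For every $Q\in\cQ$,
\begin{equation}\label{hess}
\begin{aligned}
\cJ'(Q)A&=(c|Q|^2-a)A-b\mathcal LA+2c(Q:A)Q,\\
S_Q(A)&=\xi\big\{\mathcal LA+\tfrac23A-2(Q:A)Q\big\}.
\end{aligned}
\end{equation}
For $Q\in\cN$, evaluation on each summand gives $\mathcal L=\frac s3(2\pi_0+\pi_1-2\pi_2)$ and $(Q:A)Q=\frac23s^2\pi_0A$. The definition of $s$ gives $c|Q|^2-a=\frac13bs$ and $4cs-b=\sqrt{b^2+24ac}$. Insert these into \eqref{hess}.
\end{proof}

The next lemma will let us choose the sign of $d^*$ consistently in time.

\begin{lemma}\label{lift}
Let $P:\R^2\to\{n\otimes n:n\in\Sp\}$ satisfy $P-d^\infty\otimes d^\infty\in H^1$. Then $P=d\otimes d$ for a unique $d:\R^2\to\Sp$ with $d-d^\infty\in H^1$. For two such pairs $(P,d)$ and $(P',d')$,
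\begin{equation}\label{lip}
\|d-d'\|\le C\big(1+\|\nabla P\|+\|\nabla P'\|\big)\|P-P'\| .
\end{equation}
\end{lemma}

\begin{proof}
On a disc, every $H^1$ map into $\{n\otimes n:n\in\Sp\}$ equals $d\otimes d$ for an $H^1$ unit vector field $d$, which is unique up to a global sign \cite{BZ11}. Exhausting $\R^2$ by discs, we obtain such a field $d\in H^1_{loc}(\R^2)$, and $2|\nabla d|^2=|\nabla P|^2$.

Let $d$ and $d'$ be any such fields for $P$ and $P'$, and put $w=d\cdot d'$. Then $2(1-w^2)=|P-P'|^2$, and
\[
\partial_kw=\partial_kd\cdot(d'-wd)+\partial_kd'\cdot(d-wd'),\quad\text{so}\quad|\nabla w|\le(|\nabla d|+|\nabla d'|)\sqrt{1-w^2}.
\]
By \eqref{sob}, $\|w-w_\infty\|\le C(\|\nabla P\|+\|\nabla P'\|)\|P-P'\|$ for a constant $w_\infty$. Since $1-w^2$ is integrable, $w_\infty=\pm1$. Hence $|d-w_\infty d'|^2=(1-w^2)+(w-w_\infty)^2$, and \eqref{lip} holds with $w_\infty d'$ in place of $d'$.

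The choice $d'=d^\infty$ shows that the sign of $d$ can be fixed so that $d-d^\infty\in L^2$. If both $d$ and $d'$ are normalized in this way, then $d+d'\notin L^2$, so $w_\infty=1$. This proves \eqref{lip}, and uniqueness follows.
\end{proof}

\subsection{Bounds for the bulk energy density}
The first two bounds below are well known, see \cite{MZ10}.

\begin{lemma}\label{bulk}
There are $\delta,C>0$, depending only on $a,b,c$, such that for all $Q,A\in\cQ$, with $\rho(Q)=\min\{\dist(Q,\cN),\delta\}$,
\begin{align}
\dist(Q,\cN)^2&\le C\hat F_b(Q),\label{b1}\\
\rho(Q)&\le C|\cJ(Q)|\qquad\text{if }\rho(Q)<\delta,\label{b2}\\
A:\cJ'(Q)A&\ge-C\rho(Q)|A|^2.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Write $Q=\bar Q+Z$, where $\bar Q$ is a nearest point of $\cN$. Then $Z\perp T_{\bar Q}\cN$. By Lemma \ref{alg}, $\cJ'(\bar Q)\ge0$ and $Z:\cJ'(\bar Q)Z\ge\kappa|Z|^2$, with $\kappa=\kappa(a,b,c)>0$. As $\hat F_b$ and $\cJ$ vanish at $\bar Q$, Taylor's formula gives, for $|Z|\le1$,
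\[
\hat F_b(Q)\ge\frac\kappa2|Z|^2-C|Z|^3,\qquad|\cJ(Q)|\ge\kappa|Z|-C|Z|^2,\qquad A:\cJ'(Q)A\ge-C|Z||A|^2 .
\]
This proves all three bounds when $|Z|<\delta$, for a small $\delta$. On the set $\{|Z|\ge\delta\}$, \eqref{b1} holds because $\hat F_b$ is positive there and has quartic growth. On the same set \eqref{b3} holds because $\rho=\delta$ and, by \eqref{hess},
\[
A:\cJ'(Q)A\ge(c|Q|^2-2b|Q|-a)|A|^2\ge-C|A|^2.\qedhere
\]
\end{proof}

\section{The small energy estimate and the convergence of the stress}

Time plays no role in this section. We consider maps $Q^\e\in H^2_{loc}(\R^2,\cQ)$ such that
\begin{equation}\label{M}
\int_{\R^2}\Big(|\nabla Q^\e|^2+\frac{\hat F_b(Q^\e)}\e+|H^\e|^2\Big)\le M,\qquad H^\e=L_1\Delta Q^\e-\frac{\cJ(Q^\e)}\e .
\end{equation}
Such maps are continuous, so $\cJ(Q^\e)$ and $\hat F_b(Q^\e)$ belong to $H^1_{loc}$.

\begin{lemma}\label{small}
There is $\theta\in(0,1]$, depending only on $a,b,c,L_1$, with the following property. If \eqref{M} holds and $\|\nabla Q^\e\|_{L^2(B_{2r}(x_0))}\le\theta$, then
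\[
\|\nabla^2Q^\e\|_{L^2(B_r(x_0))}\le K,
\]
where $K$ depends only on $a,b,c,L_1,M$ and $r$.
\end{lemma}

\begin{proof}
Write $Q,H,\cJ,\rho$ for $Q^\e,H^\e,\cJ(Q^\e),\rho(Q^\e)$. Constants $C$ depend only on $a,b,c,L_1$, while constants $K$ may also depend on $M$ and $r$. Take $\phi\in C_0^\infty(B_{2r}(x_0))$ with $0\le\phi\le1$, $|\nabla\phi|\le2/r$ and $\phi=1$ on $B_r(x_0)$. Define the finite number $X\ge0$ by
\[
X^2=L_1^2\|\phi\Delta Q\|^2+\e^{-2}\|\phi\cJ\|^2 .
\]
The identity $\|\nabla W\|^2=\|\operatorname{div}W\|^2+\|\operatorname{curl}W\|^2$, applied to $W=\phi\nabla Q_{ij}$, gives
\begin{equation}\label{H2}
\|\phi\nabla^2Q\|\le CX+K .
\end{equation}
It therefore suffices to bound $X$.

\smallskip
\textbf{Step 1. Two applications of the Sobolev inequality.}
We have $|\nabla\rho|\le|\nabla Q|$, and $\nabla\rho=0$ a.e.\ on $\{\rho=\delta\}$. Considering the sets $\{\rho<\delta\}$ and $\{\rho=\delta\}$ separately, we deduce from \eqref{b2} that
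\[
\rho\le C|\cJ|+\delta^{-1}\rho^2,\qquad|\nabla(\rho^2)|\le C|\cJ||\nabla Q|\qquad\text{a.e.\ in }\R^2 .
\]
Also $\int\rho^2\le CM\e$ by \eqref{b1}. Hence \eqref{sob}, applied to $\phi\rho^2$, gives $\|\phi\rho^2\|\le C\theta\|\phi\cJ\|+K\e$. As $\theta\le1$, it follows that
\begin{equation}\label{key1}
\e^{-1}\|\phi\rho\|\le CX+K .
\end{equation}
Applying \eqref{sob} to $\phi|\nabla Q|^2$ and using \eqref{H2}, we also get
\begin{equation}\label{key2}
\big\|\phi|\nabla Q|^2\big\|\le C\theta\|\phi\nabla^2Q\|+K\le C\theta X+K .
\end{equation}

\smallskip
\textbf{Step 2. Integration by parts.}
Expand $\|\phi H\|^2$, integrate the cross term by parts, and use \eqref{b3}:
\begin{align*}
X^2&=\|\phi H\|^2-\frac{4L_1}\e\int\phi\,\partial_k\phi\;\partial_kQ:\cJ-\frac{2L_1}\e\int\phi^2\,\partial_kQ:\cJ'(Q)\partial_kQ\\
&\le K(1+X)+C\e^{-1}\|\phi\rho\|\,\big\|\phi|\nabla Q|^2\big\| .
\end{align*}
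By \eqref{key1} and \eqref{key2}, $X^2\le C\theta X^2+K(1+X)$. If $C\theta\le\frac12$, this gives $X\le K$.
\end{proof}

\begin{lemma}\label{stress}
Suppose that \eqref{M} holds with the same $M$ along a sequence $\e\to0$, and that $Q^\e\to Q$ in $L^2_{loc}(\R^2)$. Then, for every $\psi\in\mathcal D$,
\[
\int_{\R^2}\nabla Q^\e\odot\nabla Q^\e:\nabla\psi\to\int_{\R^2}\nabla Q\odot\nabla Q:\nabla\psi .
\]
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. Only the indices $i,j\in\{1,2\}$ occur. The stress-energy tensor
\[
\cT^\e_{ij}=L_1\partial_iQ^\e:\partial_jQ^\e-\Big(\frac{L_1}2|\nabla Q^\e|^2+\frac{\hat F_b(Q^\e)}\e\Big)\delta_{ij}
\]
is bounded in $L^1$, and $\partial_j\cT^\e_{ij}=H^\e:\partial_iQ^\e$. We may thus assume that $\cT^\e dx\overset\star\rightharpoonup\cT$ and $|\nabla Q^\e|^2dx\overset\star\rightharpoonup\nu$ for finite Radon measures $\cT$ and $\nu$, and then
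\[
\Big|\int\nabla Y:d\cT\Big|\le M\sup|Y|\qquad\text{for all }Y\in C_0^\infty(\R^2,\R^2).
\]
Take $Y(x)=\phi(\frac{x-x_0}r)A(x-x_0)$, where $A$ is any $2\times2$ matrix, $\phi\in C_0^\infty(\R^2)$ and $\phi(0)=1$. As $r\to0$, we have $Y\to0$ uniformly, while $\nabla Y$ stays bounded and tends pointwise to $A\mathbf 1_{\{x_0\}}$. By dominated convergence, $\cT(\{x_0\})=0$ for every $x_0$.

The set $\mathcal B=\{x:\nu(\{x\})\ge\theta^2\}$ is finite. If $x_0\notin\mathcal B$, then $\nu(\overline{B_{2r}(x_0)})<\theta^2$ for some $r>0$, so Lemma \ref{small} applies for all small $\e$. By Rellich's theorem, $\nabla Q^\e\to\nabla Q$ in $L^2(B_r(x_0))$. Consequently, on $\R^2\setminus\mathcal B$,
\[
\cT_{ij}=L_1\partial_iQ:\partial_jQ\,dx-\lambda\,\delta_{ij}
\]
for a finite scalar measure $\lambda$. Since $\cT$ has no atoms, this holds on all of $\R^2$ once $\lambda$ is extended by zero to $\mathcal B$. Now test $\cT^\e dx\overset\star\rightharpoonup\cT$ with $\partial_j\psi_i$. The multiples of $\delta_{ij}$ drop out because $\nabla\cdot\psi=0$.
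\end{proof}

\section{Proof of the main result}

We now prove Theorem \ref{MT}, omitting the stars on the limits. Constants may depend on $T$, on the material constants and on a bound for the initial energies, but not on $\e$.

\medskip
\textbf{Step 1. Compactness of $(v^\e,Q^\e)$.}
We have $\|\nabla v^\e\|^2=2\|D^\e\|^2$ because $\nabla\cdot v^\e=0$. Thus \eqref{data}, \eqref{BEen} and \eqref{b1} give, for small $\e$,
\[
\operatorname*{ess\,sup}_{0<t<T}\int_{\R^2}\Big(|v^\e|^2+|\nabla Q^\e|^2+\frac{\hat F_b(Q^\e)+\dist(Q^\e,\cN)^2}\e\Big)+\int_{\Omega_T}\big(|\nabla v^\e|^2+|H^\e|^2\big)\le C .
\]
In particular, for every disc $B$, the maps $Q^\e$ are bounded in $L^\infty(0,T;H^1(B))$. By \eqref{BE2}, $Q^\e(0)=Q_0^\e$ and
\[
|\partial_tQ^\e|\le C\big(|v^\e||\nabla Q^\e|+|H^\e|+(1+|Q^\e|^2)|\nabla v^\e|\big),
\]
which is bounded in $L^2(0,T;L^1(B))$. The Aubin-Lions-Simon lemma \cite[Corollary 4]{S87} states that, for Banach spaces $X_0\subset X_1\subset X_2$ with compact first embedding, a family bounded in $L^\infty(0,T;X_0)$ with time derivatives bounded in $L^2(0,T;X_2)$ is precompact in $C([0,T];X_1)$. So, along a subsequence,
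\begin{equation}\label{Qconv}
Q^\e\to Q\quad\text{in }C([0,T];L^4(B))\quad\text{for every disc }B.
\end{equation}
It follows that $Q(0)=Q_0^*$, and that for every $t$ we have $Q(t)\in\cN$ a.e.\ and $\nabla Q^\e(t)\rightharpoonup\nabla Q(t)$ in $L^2$. Along a further subsequence, the three weak convergences in Theorem \ref{MT} hold, and $H^\e\rightharpoonup H$ in $L^2(\Omega_T,\cQ)$.

For $\phi\in\mathcal D$, \eqref{BE1} shows that $t\mapsto\int v^\e(t)\cdot\phi$ is bounded in $H^1(0,T)$ and has initial value $\int v_0^\e\cdot\phi$. We may therefore take $v^\e$ and $v$ weakly continuous in time with values in $\mathring H$. By the Arzel\`a-Ascoli theorem and the density of $\mathcal D$, we then have $v^\e(t)\rightharpoonup v(t)$ in $L^2$ for every $t$. If $\omega_r$ is a mollifier in $x$, it follows that $\omega_r*v^\e\to\omega_r*v$ boundedly and pointwise for fixed $r$. Since $\|v^\e-\omega_r*v^\e\|_{L^2(\Omega_T)}\le Cr$, and likewise for $v$, we conclude that
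\begin{equation}\label{vconv}
v^\e\to v\quad\text{in }L^2((0,T)\times B)\quad\text{for every disc }B.
\end{equation}

\medskip
\textbf{Step 2. The equations for $(v,Q,H)$.}
Fix a test field $\psi$ as in \eqref{BE1}, and put
\[
G^\e(t)=\int_{\R^2}\big(\nabla Q^\e\odot\nabla Q^\e-\nabla Q\odot\nabla Q\big)(t):\nabla\psi(t),\qquad I^\e_M=\{t:\|H^\e(t)\|^2\le M\}.
\]
Then $|G^\e|\le C_\psi$ and $|(0,T)\setminus I_M^\e|\le C/M$. For fixed $M$ and a.e.\ $t$, we have $G^\e(t)\mathbf 1_{I^\e_M}(t)\to0$. Indeed, if $t\in I^\e_M$ for infinitely many $\e$, then Lemma \ref{stress} applies along those $\e$. Dominated convergence now gives $\limsup_{\e\to0}\int_0^T|G^\e|\le CC_\psi/M$. As $M$ is arbitrary, $G^\e\to0$ in $L^1(0,T)$.

The transport terms in \eqref{BE1} and \eqref{BE2} converge by \eqref{Qconv} and \eqref{vconv}. Each remaining nonlinear term is the product of $H^\e$ or $\nabla v^\e$, which converge weakly in $L^2$, with a polynomial of degree at most two in $Q^\e$, which converges strongly in $L^2((0,T)\times B)$. Therefore, with $\sigma=\eta D-S_Q(H)+[Q,H]$,
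\begin{gather}
\int_{\Omega_T}\Big\{-v\cdot\partial_t\psi+\big(\sigma-v\otimes v-L_1\nabla Q\odot\nabla Q\big):\nabla\psi\Big\}=\int_{\R^2}v_0^*\cdot\psi(0),\label{lim1}\\
\partial_tQ+v\cdot\nabla Q-[\Lambda,Q]=\frac1\Gamma H+S_Q(D).\label{lim2}
\end{gather}
Since $\cJ(Q^\e)$ commutes with $Q^\e$, we also have $[Q^\e,H^\e]=L_1\partial_k[Q^\e,\partial_kQ^\e]$. By \eqref{Qconv} this passes to the limit in distributions:
\begin{equation}\label{lim3}
[Q,H]=L_1\partial_k[Q,\partial_kQ].
\end{equation}
Finally, \eqref{data}, \eqref{BEen} and lower semicontinuity give
\begin{equation}\label{lim4}
\frac12\|v(t)\|^2+\frac{L_1}2\|\nabla Q(t)\|^2+\int_0^t\!\!\int_{\R^2}\Big(\eta|D|^2+\frac1\Gamma|H|^2\Big)\le\frac12\|v_0^*\|^2+\frac{L_1}2\|\nabla Q_0^*\|^2
\end{equation}
for a.e.\ $t$. This extends to every $t$, because $v$ and $\nabla Q$ are weakly continuous in $L^2$. It remains to express \eqref{lim1}--\eqref{lim4} in terms of a director.

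\medskip
\textbf{Step 3. Construction of the director.}
Let $P=s^{-1}Q+\frac13\I$. Since $Q$ is bounded, \eqref{lim2} gives $|\partial_tP|\le f+g$, where
\[
f=C|v||\nabla Q|\in L^{4/3}(\Omega_T),\qquad g=C(|H|+|\nabla v|)\in L^2(\Omega_T).
\]
Here we used $v\in L^4(\Omega_T)$, which follows from Ladyzhenskaya's inequality. Write $\delta_\tau P(t)=P(t+\tau)-P(t)$ for $0\le t<t+\tau\le T$. Then $|\delta_\tau P(t)|\le\min\{2,\int_t^{t+\tau}f\}+\int_t^{t+\tau}g$. Using $\min\{2,y\}^2\le2y^{4/3}$ and H\"older's inequality in time, we get
\begin{equation}\label{incr}
\|\delta_\tau P(t)\|^2\le C\tau^{1/3}\int_t^{t+\tau}\!\!\int_{\R^2}\big(f^{4/3}+g^2\big).
\end{equation}
The case $t=0$ shows that Lemma \ref{lift} applies to $P$ at every time. It gives fields $d(t)$ with $P=d\otimes d$ and $d(0)=d_0^*$. By \eqref{lip}, the bound \eqref{incr} also holds for $\delta_\tau d$. Hence
\[
d-d^\infty\in C([0,T];L^2)\cap L^\infty(0,T;H^1),\qquad\int_0^{T-\tau}\|\delta_\tau d(t)\|^2\,dt\le C\tau^{4/3}.
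\]
Since $d$ is a unit vector,
\[
\delta_\tau d(t)=\delta_\tau P(t)\,d(t)+\tfrac12|\delta_\tau d(t)|^2\,d(t+\tau).
\]
Divide by $\tau$ and let $\tau\to0$. The last term tends to zero in $L^1$, so $\partial_td=(\partial_tP)d\in L^{4/3}(\Omega_T)+L^2(\Omega_T)$. The product rule therefore applies to $Q=s(d\otimes d-\frac13\I)$ in all variables. In particular,
\begin{equation}\label{grad}
L_1\nabla Q\odot\nabla Q=k_1\nabla d\odot\nabla d,\qquad[Q,\partial_kQ]=s^2(d\otimes\partial_kd-\partial_kd\otimes d),
\end{equation}
and \eqref{lim2} becomes
\begin{equation}\label{Hform}
H=\Gamma s(N\otimes d+d\otimes N)-\Gamma S_Q(D),\qquad N\perp d .
\end{equation}

\medskip
\textbf{Step 4. The director equation.}
Put $m=D:P$ and $h=2s(\I-P)Hd\in L^2(\Omega_T)$. Then $h\perp d$, and
\begin{equation}\label{hH}
\pi_1H=\frac1{2s}(h\otimes d+d\otimes h),\qquad[Q,H]=\frac12(d\otimes h-h\otimes d).
\end{equation}
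Apply $\pi_1$ to \eqref{Hform} and multiply by $2sd$. Since $\gamma_1=2\Gamma s^2$ and $\gamma_2=-2\Gamma s\mu_1$, Lemma \ref{alg} gives
\begin{equation}\label{h1}
h=\gamma_1N+\gamma_2(Dd-md).
\end{equation}
In particular $N\in L^2(\Omega_T)$. By \eqref{grad} and \eqref{hH}, equation \eqref{lim3} says that $d\times h=k_1\partial_k(d\times\partial_kd)$. Both $d\times h$ and $d\times\partial_kd$ lie in $L^2(\Omega_T)$, so we may test with $d\times\zeta\in L^2(0,T;H^1)$, for $\zeta$ as in \eqref{EL2}. Because $h$ and $\partial_kd$ are orthogonal to $d$, the result is
\begin{equation}\label{h2}
\int_{\Omega_T}h\cdot\zeta=-k_1\int_{\Omega_T}\big(\partial_kd\cdot\partial_k\zeta-|\nabla d|^2d\cdot\zeta\big).
\end{equation}
Insert \eqref{h1} and integrate the term $\partial_td+v\cdot\nabla d$ by parts, using $d(0)=d_0^*$. This gives \eqref{EL2}. Identity \eqref{h2} also shows that $k_1\Delta d=h-k_1|\nabla d|^2d$ is locally integrable, and that $|d\times k_1\Delta d|=|h|$.

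\medskip
\textbf{Step 5. The Leslie stress and the energy inequality.}
Substituting the values of $\mu_0,\mu_1,\mu_2$ shows that the Leslie coefficients in \eqref{coef} are
\begin{equation}\label{coef2}
\begin{gathered}
\alpha_1=\Gamma\big(\tfrac32\mu_0^2-2\mu_1^2+\tfrac12\mu_2^2\big),\qquad\alpha_2=-\Gamma s(s+\mu_1),\qquad\alpha_3=\Gamma s(s-\mu_1),\\
\alpha_4=\eta+\Gamma\mu_2^2,\qquad\alpha_5=\Gamma(\mu_1^2-\mu_2^2+s\mu_1),\qquad\alpha_6=\Gamma(\mu_1^2-\mu_2^2-s\mu_1).
\end{gathered}
\end{equation}
By Lemma \ref{alg} and \eqref{Hform}--\eqref{h1},
\begin{align*}
-S_Q(H)&=-\Gamma s\mu_1(N\otimes d+d\otimes N)+\Gamma\big\{\mu_2^2D+(\mu_1^2-\mu_2^2)\pi_1D+(\mu_0^2-\mu_2^2)\pi_0D\big\},\\
[Q,H]&=\Gamma s^2(d\otimes N-N\otimes d)+\Gamma s\mu_1(DP-PD).
\end{align*}
Add $\eta D$ to the sum of these, and use \eqref{proj} and \eqref{coef2}. We obtain
\[
\sigma=\sigma^L-\tfrac12\Gamma(\mu_0^2-\mu_2^2)\,m\,\I .
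\]
Since $\I:\nabla\psi=0$, \eqref{lim1} and \eqref{grad} give \eqref{EL1}.

Next, \eqref{proj} gives $|\pi_0D|^2=\frac32m^2$ and $|\pi_1D|^2=2|Dd|^2-2m^2$, hence $|\pi_2D|^2=|D|^2-2|Dd|^2+\frac12m^2$. By \eqref{Hform}, $\pi_jH=-\Gamma\mu_j\pi_jD$ for $j=0,2$ (no summation), and by \eqref{hH}, $|\pi_1H|^2=|h|^2/(2s^2)$. Therefore
\[
\eta|D|^2+\frac1\Gamma|H|^2=(\eta+\Gamma\mu_2^2)|D|^2+\Gamma\Big(\frac32\mu_0^2+\frac12\mu_2^2\Big)m^2-2\Gamma\mu_2^2|Dd|^2+\frac{|h|^2}{\gamma_1}.
\]
The right-hand side equals $\mathcal R$, by \eqref{coef2} and $\gamma_2^2/\gamma_1=2\Gamma\mu_1^2$. As $L_1|\nabla Q|^2=k_1|\nabla d|^2$ at every time, \eqref{lim4} is the energy inequality \eqref{ELen}. This completes the proof of Theorem \ref{MT}.\qed

\begin{remark}
The initial data are attained strongly. Indeed, $(v,\nabla d)(t)\rightharpoonup(v_0^*,\nabla d_0^*)$ in $L^2$ as $t\to0$, and \eqref{lim4} upgrades this to convergence in norm.
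\end{remark}

\end{document}
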